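\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\Sf}{\mathfrak{S}}
\newcommand{\uQ}{\underline{Q}}
\newcommand{\un}{\underline{n}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ual}{\underline{\alpha}}
\newcommand{\ube}{\underline{\beta}}
\newcommand{\uga}{\underline{\gamma}}
\newcommand{\uth}{\underline{\theta}}
\newcommand{\umu}{\underline{\mu}}
\newcommand{\bh}{\mathbf{h}}
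\newcommand{\bl}{\mathbf{l}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Three quadratic forms: a short proof]{A short proof of the Pierce--Schindler--Wood theorem on three quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pierce, Schindler and Wood showed that three integral quadratic forms in $k\geq 10$ variables, with smooth determinantal curve, represent almost all triples of integers the expected number of times. They deduced this from a mean square estimate, proved by a three-dimensional Kloosterman refinement. We give a short proof of that estimate, based on Weyl differencing and the pigeonhole principle. The exponent saved improves from $1/28$ to $2/13$, and no triples have to be left out of the mean square.
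\end{abstract}

\maketitle

\section{Introduction}

Let $Q_1,\ldots,Q_R$ be quadratic forms in $k$ variables which are integral, meaning that their matrices have integer entries. Fix a smooth, compactly supported weight $w:\R^k\to\R$. For $\un\in\Z^R$ and $B\geq1$, the representations of $\un$ by the system $\uQ=(Q_1,\ldots,Q_R)$ are counted by
\[
\Rcal_B(\un)=\sum_{\substack{\bx\in\Z^k\\ \uQ(\bx)=\un}}w(\bx/B).
\]
The circle method predicts that $\Rcal_B(\un)$ is close to $B^{k-2R}$ times a product of local densities, and one would like to confirm this with $k$ as small as possible.

For a nonsingular system and fixed $\un$, the work of Birch \cite{Birch} requires $k$ to grow quadratically with $R$. Rydin Myerson \cite{RM} obtained the linear bound $k\geq 9R$, and Kim and Yeon \cite{KY} have recently reached $k\geq 4R+1$. Fewer variables are needed if one is content with almost all $\un$. For this problem Heath-Brown and Pierce \cite{HBP} treated two forms in $k\geq5$ variables by a two-dimensional Kloosterman refinement. Pierce, Schindler and Wood \cite{PSW} carried that approach over to three forms in $k\geq10$ variables, where Birch's method would need $k\geq 14$. Arala, Bernert and Glas \cite{ABG} have since used it for a cubic and a quadratic form.

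In this paper we reprove the main theorem of \cite{PSW} by elementary means. From now on $R=3$. Our hypothesis is the one in \cite{PSW}: the ternary form $F(\ual)=\det(\alpha_1Q_1+\alpha_2Q_2+\alpha_3Q_3)$ satisfies
\begin{equation}\label{disc}
\Disc(F)\neq0.
\end{equation}
In other words, the partial derivatives of $F$ have no common non-trivial zero in $\CC^3$. The singular series $\Sf$ and singular integral $J_w$ below are the usual ones, recalled in \eqref{SJ}.

\begin{thm}\label{thm_asymp}
Let $Q_1,Q_2,Q_3$ be integral quadratic forms in $k\geq10$ variables satisfying \eqref{disc}. Let $N=B^2$ and $0<\varpi<1/13$. Then
\begin{equation}\label{asymp}
\bigl|\Rcal_B(\un)-J_w(B^{-2}\un)\Sf(\un)B^{k-6}\bigr|\leq B^{k-6-\varpi}
\end{equation}
for all but $O_{k,\uQ,w}(N^{3-(1/13-\varpi)})$ integer triples $\un\in[-N,N]^3$.
\end{thm}

This follows at once from our main result, a bound in mean square.

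\begin{thm}\label{thm_main}
Let $Q_1,Q_2,Q_3$ be integral quadratic forms in $k\geq10$ variables satisfying \eqref{disc}. Then $\Sf(\un)$ and $J_w(\umu)$ converge absolutely for all $\un\in\Z^3$ and $\umu\in\R^3$, and for $B\geq1$ we have
\[
\sum_{|\un|_\infty\leq B^2}\bigl|\Rcal_B(\un)-J_w(B^{-2}\un)\Sf(\un)B^{k-6}\bigr|^2\ll_{k,\uQ,w}B^{2k-6-2/13}.
\]
\end{thm}

These statements contain Theorems 1.1 and 1.2 of \cite{PSW}. There the exponents $1/13$ and $2/13$ are replaced by $1/56$ and $1/28$, and the sum omits the zeros of an auxiliary polynomial $H_{\uQ}$. Thus one may now take $H_{\uQ}=1$ in \cite[Theorem 1.2]{PSW}. The lower bounds for $\Sf$ and $J_w$ in \cite[Theorem 1.3]{PSW} are a separate matter, and we neither use nor reprove them.

\subsection{The method of proof}

As in \cite{HBP,PSW}, and following Hardy and Littlewood \cite{HL}, we use Parseval's identity to reduce the problem to the mean square of an exponential sum $S(\ual)$ over the minor arcs. In \cite{PSW} this is estimated by Poisson summation, followed by a study of cancellation in complete sums to prime power moduli.

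We begin instead as Birch does, with Weyl differencing and Davenport's shrinking lemma. These bound $|S(\ual)|^2$ in terms of the number of short integer vectors $\bu$ for which $2(\ual\cdot\uQ)\bu$ is nearly integral. By the familiar device of taking hyperplane sections, we confine $\bu$ to an $8$-dimensional space which avoids Birch's singular locus. After this no vector $\bu\neq\bzero$ is degenerate.

We then fix $\bu$ and integrate over $\ual$. The admissible $\ual$ lie in small ellipsoids, indexed by the lattice points close to the span of $Q_1\bu,Q_2\bu,Q_3\bu$. Lattice points lying exactly in the span only account for major arcs. If there is one off the span, then translation by its multiples produces many more, and the pigeonhole principle yields as many ellipsoids near the origin as we had in the whole torus. This is Lemma \ref{lem_transfer}, the main new step. Near the origin the vectors $\bu$ are easily counted.

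The passage to small frequencies by taking differences is related to the repulsion principle of Bentkus and G\"otze \cite{BG}, M\"uller \cite{Muller} and Rydin Myerson \cite{RM}, although we apply it to one vector $\bu$ at a time rather than to $S$ itself. The idea of gaining from an average over the frequency after differencing occurs, in another form, in work of Heath-Brown \cite{HB}.

Apart from standard algebra and Fourier analysis, the only result we quote is the shrinking lemma. We need no cancellation between different arcs, no Deligne bounds, no classification of primes and no dyadic decompositions.

We also avoid the machinery of \cite{KY}, where a moment bound for heights of symplectic lattices is derived from Margulis inequalities and sublevel estimates on exterior powers. That bound \cite[Proposition 2.4]{KY} is stated for smooth systems with $k\geq4R+1$, so it does not cover $k=10,11,12$ here. Nor does it apply to the doubled system $\uQ(\bx)=\uQ(\by)$, which is singular at $(\bx,\bx)$ whenever the vectors $Q_i\bx$ are linearly dependent. The method of \cite{KY} may well extend to the present problem, perhaps with fewer variables. Our aim is a simple proof, and we do not claim that the range $k\geq10$ is the best attainable.

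\section{Notation}

As in \cite{PSW}, triples are underlined and vectors of length $k$ are in bold. We write $|\cdot|$ for the Euclidean norm, $|\cdot|_\infty$ for the maximum norm, and $\|\bx\|$ for the Euclidean distance from $\bx$ to $\Z^k$. We regard $\Z^8$, $\R^8$ and $\CC^8$ as sets of vectors of length $k$ whose last $k-8$ coordinates vanish. Put $\T=\R/\Z$, $e(t)=e^{2\pi it}$ and $\widehat f(\bxi)=\int f(\bx)e(-\bx\cdot\bxi)\,d\bx$. We abbreviate $\gcd(a_1,a_2,a_3,q)$ to $(\ua,q)$.

The hypotheses of Theorem \ref{thm_main} are in force throughout, and all constants may depend on $k$, $\uQ$ and $w$. We identify each $Q_i$ with its matrix and set
\[
A(\ual)=2(\alpha_1Q_1+\alpha_2Q_2+\alpha_3Q_3),
\]
so that
\begin{equation}\label{diff}
\ual\cdot\uQ(\bx+\bh)-\ual\cdot\uQ(\bx)=\ual\cdot\uQ(\bh)+\bx\cdot A(\ual)\bh.
\end{equation}
The generating function and its local analogues are
\begin{gather*}
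S(\ual)=\sum_{\bx\in\Z^k}w(\bx/B)e(\ual\cdot\uQ(\bx)),\\
S_q(\ua)=\sum_{\bx\bmod q}e(\ua\cdot\uQ(\bx)/q),\qquad
I_w(\uth)=\int_{\R^k}w(\bx)e(\uth\cdot\uQ(\bx))\,d\bx.
\end{gather*}
The singular series and singular integral are
\begin{equation}\label{SJ}
\begin{split}
\Sf(\un)&=\sum_{q=1}^\infty\ \sum_{\substack{\ua\bmod q\\(\ua,q)=1}}q^{-k}S_q(\ua)e(-\ua\cdot\un/q),\\
J_w(\umu)&=\int_{\R^3}I_w(\uth)e(-\uth\cdot\umu)\,d\uth.
\end{split}
\end{equation}
Finally, we fix the parameters
\begin{equation}\label{params}
U=B^{10/13},\qquad \eta=U/B^2=B^{-16/13},\qquad \rho=\eta^{1/4}.
\end{equation}

\section{Geometric considerations}

Composing $\uQ$ and $w$ with an element of $\mathrm{GL}_k(\Z)$ does not alter $F$, $\Rcal_B$, $\Sf$ or $J_w$. In later sections we may therefore work in the coordinates provided by the following proposition, which records all that we need from \eqref{disc}.

\begin{prop}\label{prop_geom}
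After a change of variables in $\mathrm{GL}_k(\Z)$, the following hold for all $\ube\in\R^3$, and for all $\ua\in\Z^3$ and $q\geq1$ with $(\ua,q)=1$.
\begin{enumerate}
\item[(i)] For $\bu\in\R^8$ we have $|\ube||\bu|\ll|A(\ube)\bu|\ll|\ube||\bu|$.
\item[(ii)] At least $k-1$ eigenvalues of $A(\ube)$ have absolute value $\gg|\ube|$.
\item[(iii)] If $\bu\in\Z^8$ is non-zero and $A(\ua)\bu\equiv\bzero\pmod q$, then $q\ll|\bu|$.
\item[(iv)] There are $O(q)$ vectors $\bh\in(\Z/q\Z)^k$ with $A(\ua)\bh\equiv\bzero\pmod q$.
\end{enumerate}
\end{prop}

We deduce this from a statement over $\CC$, the first half of which was observed in \cite[Proposition 3.1]{PSW}.

\begin{lemma}\label{lem_geom}
We have $\rank A(\ual)\geq k-1$ for all non-zero $\ual\in\CC^3$. Moreover, there is an $8$-dimensional subspace $V\subset\CC^k$, defined over $\Q$, on which all these matrices are injective.
\end{lemma}

\begin{proof}
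The partial derivatives of $F$ at $\ual$ are linear combinations of the minors of $A(\ual)$ of order $k-1$. By \eqref{disc}, these minors cannot all vanish.

It follows that the variety
\[
\{([\ual],[\bu])\in\PP^2\times\PP^{k-1}:A(\ual)\bu=\bzero\}
\]
projects injectively into the curve $F=0$. Its image $\Sigma$ in $\PP^{k-1}$ is therefore closed and of dimension at most $1$. Since $\Q^k$ is Zariski dense in $\CC^k$, any finite subset of $\PP^{k-1}(\CC)$ is missed by some rational hyperplane. Choose a rational hyperplane which misses a point on each irreducible component of $\Sigma$. It meets $\Sigma$ in a finite set, and we choose a second rational hyperplane missing that set. The two together define a subspace of $\CC^k$ of dimension at least $k-2\geq8$, and any rational $8$-dimensional subspace of it will serve as $V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_geom}]
A basis of $V\cap\Z^k$ extends to a basis of $\Z^k$, so we may assume that $V=\CC^8$. Then $|A(\ube)\bu|$ is continuous and positive on the compact set $|\ube|=|\bu|=1$ in $\R^3\times\R^8$. Likewise, the second smallest of the absolute values of the eigenvalues of $A(\ube)$ is continuous and positive on $|\ube|=1$. Parts (i) and (ii) follow by homogeneity.

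Now let $f_1,\ldots,f_s\in\Z[\ual]$ be forms with no common non-trivial complex zero. By the Nullstellensatz there are positive integers $D$ and $r$ such that $D\alpha_1^r,D\alpha_2^r,D\alpha_3^r$ lie in the ideal of $\Z[\ual]$ generated by the $f_j$. Since $(\ua,q)=1$, this gives
\begin{equation}\label{gcd}
\gcd(q,f_1(\ua),\ldots,f_s(\ua))\mid D.
\end{equation}

For (iii), let the $f_j$ be the minors of order $8$ formed from the first eight columns of $A(\ual)$. Cramer's rule gives $f_j(\ua)\bu\equiv\bzero\pmod q$ for each $j$. Hence $D\bu\equiv\bzero\pmod q$ by \eqref{gcd}, and so $q\leq D|\bu|$.

For (iv), let the $f_j$ be the minors of order $k-1$. If $A(\ua)$ has Smith normal form $\mathrm{diag}(d_1,\ldots,d_k)$, then the number of solutions is $\prod_i\gcd(q,d_i)$. The product $d_1\cdots d_{k-1}$ divides every $f_j(\ua)$, so \eqref{gcd} gives $\gcd(q,d_i)\leq D$ for $i<k$. Thus there are at most $D^{k-1}q$ solutions.
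\end{proof}

\section{Exponential sums and oscillatory integrals}

We estimate $S_q$, $I_w$ and $S$ by squaring and applying \eqref{diff}. The weight $w_{\by}(\bx)=w(\bx+\by)w(\bx)$ which then appears vanishes identically unless $|\by|\ll1$. Integration by parts gives, uniformly in $\by$,
\begin{equation}\label{decay}
\widehat{w_{\by}}(\bxi)\ll(1+|\bxi|)^{-k-1}.
\end{equation}

\subsection{Bounds for the major arcs}

\begin{lemma}\label{lem_local}
For $(\ua,q)=1$ and $\uth\in\R^3$ we have
\[
q^{-k}S_q(\ua)\ll q^{-9/2},\qquad I_w(\uth)\ll(1+|\uth|)^{-9/2}.
\]
In particular, $\Sf(\un)$ and $J_w(\umu)$ converge absolutely and are uniformly bounded.
\end{lemma}

\begin{proof}
By \eqref{diff} and Proposition \ref{prop_geom}(iv),
\[
|S_q(\ua)|^2\leq q^k\,\#\{\bh\bmod q:A(\ua)\bh\equiv\bzero\ (\mathrm{mod}\ q)\}\ll q^{k+1}.
\]
Similarly, by \eqref{diff} and \eqref{decay},
\[
|I_w(\uth)|^2\ll\int_{|\bh|\ll1}(1+|A(\uth)\bh|)^{-k-1}\,d\bh\ll\min(1,|\uth|^{1-k}).
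\]
In the last step we integrate in an orthonormal eigenbasis of $A(\uth)$ and use Proposition \ref{prop_geom}(ii). Both bounds follow, since $k-1\geq9$.
\end{proof}

Theorem \ref{thm_main} is now trivial for bounded $B$, so from here on we assume that $B$ is sufficiently large.

\subsection{A bound for the minor arcs}

\begin{prop}\label{prop_weyl}
For every $\ual\in\R^3$,
\[
|S(\ual)|^2\ll B^{2k}U^{-8}\,\#\{\bu\in\Z^8:|\bu|\leq U,\ \|A(\ual)\bu\|\leq\eta\}.
\]
\end{prop}

The proof uses Davenport's shrinking lemma, in the following form.

\begin{lemma}[{\cite[Lemma 12.6]{Dav}}]\label{lem_shrink}
Let $A$ be a real symmetric $k\times k$ matrix, let $B>1$, and put
\[
\Ncal(t)=\#\{(\bh,\bfm)\in\Z^k\times\Z^k:|\bh|_\infty<tB,\ |A\bh-\bfm|_\infty<t/B\}.
\]
Then $\Ncal(1)\ll t^{-k}\Ncal(t)$ for $0<t\leq1$, with a constant depending only on $k$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop_weyl}]
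Write $A=A(\ual)$. By \eqref{diff}, Poisson summation and \eqref{decay},
\begin{align*}
|S(\ual)|^2&\leq\sum_{\bh\in\Z^k}\Bigl|\sum_{\bx\in\Z^k}w_{\bh/B}(\bx/B)e(\bx\cdot A\bh)\Bigr|\\
&\ll B^k\sum_{|\bh|\ll B}\ \sum_{\bfm\in\Z^k}(1+B|A\bh-\bfm|)^{-k-1}.
\end{align*}
The points $(\bh/B,B(A\bh-\bfm))$ form a lattice in $\R^{2k}$. On taking differences, we see that a half-open unit cube contains at most $\Ncal(1)$ of them. Summing over unit cubes and applying Lemma \ref{lem_shrink} with $t=U/(2kB)$, we obtain
\[
|S(\ual)|^2\ll B^k\Ncal(1)\ll B^{2k}U^{-k}\Ncal(t).
\]
Sort the pairs counted by $\Ncal(t)$ into $O(U^{k-8})$ classes, according to the last $k-8$ coordinates of $\bh$. Subtracting a fixed member of a class from each of its members gives distinct pairs $(\bu,\bfm)\in\Z^8\times\Z^k$ with $|\bu|\leq U$ and $|A\bu-\bfm|\leq\eta$. Here $\bu$ determines $\bfm$, because $\eta<1/2$, and the proposition follows.
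\end{proof}

\section{The circle method}

\subsection{Division into major and minor arcs}

Let $P=B^{4/5}$. The major arcs $\Mf\subset\T^3$ consist of the points
\begin{equation}\label{major}
\ual=\ua/q+B^{-2}\uth\qquad\text{with}\quad(\ua,q)=1,\quad q(1+|\uth|)\leq P,
\end{equation}
and the minor arcs are $\mf=\T^3\setminus\Mf$. In $\R^3$, the balls \eqref{major} about distinct centres $\ua/q$ and $\ua'/q'$ are disjoint. Indeed, the centres are at least $1/(qq')$ apart, while the sum of the radii is at most $2P^2B^{-2}/(qq')$.

\subsection{The major arcs: the main term}

\begin{prop}\label{prop_major}
Uniformly for $\un\in\Z^3$,
\[
\int_{\Mf}S(\ual)e(-\ual\cdot\un)\,d\ual=J_w(B^{-2}\un)\Sf(\un)B^{k-6}+O(B^{k-6-1/5}).
\]
\end{prop}

\begin{proof}
Let $\ual$ be as in \eqref{major}, and put $f(\by)=w(\by)e(\uth\cdot\uQ(\by))$. Poisson summation in each residue class modulo $q$ gives
\[
S(\ual)=\frac{B^k}{q^k}\sum_{\br\bmod q}e(\ua\cdot\uQ(\br)/q)\sum_{\bl\in\Z^k}e(\bl\cdot\br/q)\widehat f(B\bl/q).
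\]
The derivatives of $f$ of order $5k$ are $O((1+|\uth|)^{5k})$. Hence for $\bl\neq\bzero$,
\[
\widehat f(B\bl/q)\ll\Bigl(\frac{q(1+|\uth|)}{B|\bl|}\Bigr)^{5k}\leq B^{-k}|\bl|^{-5k},
\]
and so $S(\ual)=B^kq^{-k}S_q(\ua)I_w(\uth)+O(1)$. Up to an error $O(1)$, the integral over $\Mf$ is therefore
\[
B^{k-6}\sum_{q\geq1}\ \sum_{\substack{\ua\bmod q\\(\ua,q)=1}}q^{-k}S_q(\ua)e(-\ua\cdot\un/q)\int_{q(1+|\uth|)\leq P}I_w(\uth)e(-B^{-2}\uth\cdot\un)\,d\uth.
\]
Removing the condition $q(1+|\uth|)\leq P$ produces the main term. By Lemma \ref{lem_local}, the error in doing so is
\[
\ll B^{k-6}P^{-1/4}\sum_{q\geq1}q^3\int_{\R^3}\bigl(q(1+|\uth|)\bigr)^{-17/4}\,d\uth\ll B^{k-6-1/5}.\qedhere
\]
\end{proof}

\section{Proof of the main theorems}

\subsection{The mean square argument}

Both theorems will follow from the next estimate.

\begin{prop}\label{prop_minor}
We have
\[
\int_{\mf}|S(\ual)|^2\,d\ual\ll B^{2k-6-2/13}.
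\]
\end{prop}

Assume this for the moment. We have $\Rcal_B(\un)=\int_{\T^3}S(\ual)e(-\ual\cdot\un)\,d\ual$. By Proposition \ref{prop_major} and Parseval's identity, the sum in Theorem \ref{thm_main} is
\begin{align*}
&\ll B^6\cdot B^{2k-12-2/5}+\sum_{\un\in\Z^3}\Bigl|\int_{\mf}S(\ual)e(-\ual\cdot\un)\,d\ual\Bigr|^2\\
&=B^{2k-6-2/5}+\int_{\mf}|S(\ual)|^2\,d\ual\ll B^{2k-6-2/13}.
\end{align*}
This proves Theorem \ref{thm_main}. A triple for which \eqref{asymp} fails contributes more than $B^{2k-12-2\varpi}$ to the sum. There are therefore $O(B^{6-2/13+2\varpi})$ such triples, which proves Theorem \ref{thm_asymp}.

\subsection{Control of the minor arcs}

For $\bu\in\Z^8$ define
\[
X(\bu)=\{\ual\in\T^3:\|A(\ual)\bu\|\leq\eta\}.
\]
We compare this set with the solutions $\ube\in\R^3$ of
\begin{equation}\label{small}
|\ube|\leq C\rho,\qquad|A(\ube)\bu-\bl|\leq C\rho,
\end{equation}
where $\bl$ is a \emph{non-zero} integer vector.

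\begin{lemma}\label{lem_transfer}
There is a constant $C$, depending only on $\uQ$, with the following property. If $\bu\in\Z^8$ satisfies $0<|\bu|\leq U$ and $X(\bu)$ meets $\mf$, then
\[
\vol X(\bu)\leq(\eta/\rho)^3\sum_{\bl\in\Z^k\setminus\{\bzero\}}\vol\{\ube\in\R^3:\eqref{small}\text{ holds}\}.
\]
\end{lemma}

\begin{lemma}\label{lem_count}
With this $C$, and uniformly in $\ube\in\R^3$, there are $O((U\rho)^8)$ pairs $(\bu,\bl)\in\Z^8\times\Z^k$ with $|\bu|\leq U$ and $\bl\neq\bzero$ that satisfy \eqref{small}.
\end{lemma}

We first show how these lemmas complete the argument.

\begin{proof}[Proof of Proposition \ref{prop_minor}]
Apply Lemma \ref{lem_transfer} to each $\bu$ for which $X(\bu)$ meets $\mf$. Then take the sums over $\bu$ and $\bl$ inside the integral over $\ube$, and apply Lemma \ref{lem_count}. This gives
\[
\sum_{\substack{\bu\in\Z^8\\0<|\bu|\leq U}}\vol(X(\bu)\cap\mf)\ll(\eta/\rho)^3\int_{|\ube|\leq C\rho}(U\rho)^8\,d\ube\ll U^8\eta^3\rho^8=U^8\eta^5.
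\]
We now integrate Proposition \ref{prop_weyl} over $\mf$. Allowing for the term $\bu=\bzero$ and recalling \eqref{params}, we find that
\[
\int_{\mf}|S(\ual)|^2\,d\ual\ll B^{2k}(U^{-8}+\eta^5)=2B^{2k-80/13}=2B^{2k-6-2/13}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_transfer}]
Let $M$ be the $k\times3$ integer matrix defined by $M\ube=A(\ube)\bu$. By Proposition \ref{prop_geom}(i) it has rank $3$, and the points of the ellipsoid
\[
K=\{\ube\in\R^3:|M\ube|\leq1\}
\]
satisfy $|\ube|\ll|\bu|^{-1}\leq1$. Let $Y$ be the orthogonal complement of $M\R^3$ in $\R^k$. Every vector of $\R^k$ is then uniquely of the form $M\uga+\bz$ with $\uga\in\R^3$ and $\bz\in Y$. Since $M\Z^3\subset\Z^k$, we may define a group $G$ and a subset $G_0$ by
\[
G=\{(\uga,\bz)\in\T^3\times Y:M\uga+\bz\in\Z^k\},\qquad G_0=\{(\uga,\bz)\in G:|\bz|\leq\eta\}.
\]
On taking $\uga\in[0,1)^3$, the elements of $G_0$ correspond to distinct integer points in a bounded region. Thus $\nu=\#G_0$ is finite, and $\nu\geq1$ because $G_0$ contains zero.

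\emph{Step 1: covering $X(\bu)$.} Let $\ual\in\R^3$ represent a point of $X(\bu)$, and write the integer vector nearest to $M\ual$ as $M\uga+\bz$. By orthogonality,
\[
|M(\ual-\uga)|^2+|\bz|^2\leq\eta^2.
\]
Hence $(\uga,\bz)\in G_0$ and $\ual\in\uga+\eta K$. It follows that
\begin{equation}\label{cover}
\vol X(\bu)\leq\nu\eta^3\vol K.
\end{equation}

\emph{Step 2: using the minor arcs.} Suppose that $\bz=\bzero$ in Step 1. Then $M\uga\in\Z^k$, so $\uga$ is rational, say $\uga=\ua/q$ with $(\ua,q)=1$. We have $A(\ua)\bu=M\ua\equiv\bzero\pmod q$, whence $q\ll|\bu|$ by Proposition \ref{prop_geom}(iii). Since $|\ual-\ua/q|\ll\eta/|\bu|$, this gives
\[
q(1+B^2|\ual-\ua/q|)\ll|\bu|+B^2\eta\leq2U.
\]
As $U=B^{10/13}=o(P)$, we conclude that $\ual\in\Mf$. But $X(\bu)$ meets $\mf$, so some element of $G_0$ has $\bz\neq\bzero$.

\emph{Step 3: moving towards the origin.} Choose $g_0=(\uga_0,\bz_0)\in G_0$ with $|\bz_0|$ maximal, so that $\bz_0\neq\bzero$. For $j\in\Z$, the second components of the elements of $G_0+3jg_0$ lie within distance $|\bz_0|$ of $3j\bz_0$. These translates of $G_0$ are therefore pairwise disjoint.

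Put $W=\lceil1/\rho\rceil$. The translates with $0\leq j<2W^3$ supply $2W^3\nu$ distinct elements of $G$, each with
\[
|\bz|\leq6W^3\eta\ll\rho.
\]
Divide $[0,1)^3$ into $W^3$ cubes of side $1/W$. One cube contains the first components of at least $2\nu$ of these elements. Subtracting one of them from the others, we obtain at least $2\nu-1\geq\nu$ distinct non-zero pairs $(\uga,\bz)\in\R^3\times Y$ such that
\[
|\uga|\ll\rho,\qquad|\bz|\ll\rho,\qquad\bl:=M\uga+\bz\in\Z^k.
\]
By uniqueness of the decomposition, the vectors $\bl$ are distinct and non-zero. For each of them, every $\ube\in\uga+\rho K$ satisfies $|\ube|\ll\rho$ and $|M\ube-\bl|\leq\rho+|\bz|\ll\rho$. This is \eqref{small}, for a suitable $C$. The sum over $\bl$ in the lemma is thus at least $\nu\rho^3\vol K$, and comparison with \eqref{cover} finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_count}]
Since $B$ is large, we have $C\rho\leq1/4$. We may assume that at least one pair exists. Then $|\ube|\leq C\rho$, and since $\bl\neq\bzero$ we also have $1/2\leq|A(\ube)\bu|\ll U|\ube|$. Thus
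\[
U|\ube|\gg1,\qquad\rho/|\ube|\gg1.
\]
Cover the ball $|\bu|\leq U$ in $\R^8$ by $O((U|\ube|)^8)$ cubes of side $c/|\ube|$. We choose the constant $c>0$ so small that $|A(\ube)(\bu-\bu')|<1/2$ whenever $\bu$ and $\bu'$ lie in the same cube.

Suppose that $(\bu,\bl)$ and $(\bu',\bl')$ satisfy \eqref{small}, with $\bu$ and $\bu'$ in the same cube. Then $|\bl-\bl'|<1/2+2C\rho\leq1$, so $\bl=\bl'$. Proposition \ref{prop_geom}(i) now gives
\[
|\ube||\bu-\bu'|\ll|A(\ube)(\bu-\bu')|\leq2C\rho.
\]
Each cube therefore accounts for $O((\rho/|\ube|)^8)$ pairs, and the total is $O((U\rho)^8)$.
\end{proof}

\end{document}
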